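\documentclass[11pt,reqno]{amsproc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Fluctuations and Lee--Yang zeros for long products of real asymmetric random matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the real eigenvalues of a product of $m$ independent $N\times N$ real Ginibre matrices. FitzGerald and Simm proved a central limit theorem for their linear statistics when $m$ is fixed and $N$ is even. We extend it to an arbitrary number of factors $m=m_N$, with an explicit variance in each of the regimes $m\ll N$, $m\asymp N$ and $m\gg N$. We also prove a Berry--Esseen bound of optimal order, with an absolute constant, for all $N$, all $m$ and all bounded test functions. The main tool is a Lee--Yang theorem: the generating functional of the real eigenvalues does not vanish on functions with positive real part. It implies that the number of complex conjugate pairs is a sum of independent Bernoulli variables, which answers a question of Forrester. Finally, we show that the number of real eigenvalues ceases to be Gaussian precisely at $m=8N(\log N-\frac32\log\log N+O(1))$, where the number of complex pairs becomes Poisson.
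\end{abstract}

\maketitle

\section{Introduction and main results}

How many eigenvalues of a real random matrix are real, and how much does this number fluctuate? For the real Ginibre ensemble, whose $N^2$ entries are independent standard Gaussians, Edelman, Kostlan and Shub \cite{EKS94} found that the mean is asymptotic to $\sqrt{2N/\pi}$. The eigenvalues were later shown to form a Pfaffian point process \cite{FN07,BS09}, and central limit theorems for the real eigenvalues followed in \cite{K15,S17a}. See \cite{BF} for a survey.

Multiplying $m$ independent such matrices produces more real eigenvalues. For fixed $m$ there are about $\sqrt{2mN/\pi}$ of them \cite{S17b}, and FitzGerald and Simm \cite{FS} proved that their linear statistics are asymptotically normal. For fixed $N$ and $m\to\infty$ the whole spectrum becomes real \cite{F14}. Between these limits, Akemann and Byun \cite{AB} computed the mean and variance of the number of real eigenvalues, and their density, when $m=\alpha N$. To our knowledge no central limit theorem has been available when $m$ grows with $N$. In this paper we treat all $m$ at once.

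\subsection{Fluctuations for an arbitrary number of factors}

Let $G_1,\dots,G_m$ be independent real Ginibre matrices of size $N\times N$, where $N$ may be even or odd, and let $G^{(m)}=N^{-m/2}G_1\cdots G_m$. Denote its real eigenvalues by $\lambda_1,\dots,\lambda_{N_\R}$, and let $N_\C=(N-N_\R)/2$ be the number of complex conjugate pairs. When $m$ grows, most eigenvalues collapse onto the origin. As in \cite{AB}, we therefore take $m$-th roots and define
\begin{equation}
\xi(g)=\sum_{j=1}^{N_\R}g(\hat\lambda_j),\qquad \hat\lambda_j=\sgn(\lambda_j)|\lambda_j|^{1/m}.
\end{equation}
Write $g_\pm(t)=\frac12(g(t)\pm g(-t))$, and let $\Phi$ be the standard normal distribution function. For $\delta>0$ and $d\in\mathbb Z$ put $q_d(\delta)=\Phi((d+1)\delta)-\Phi((d-1)\delta)$, and
\begin{equation}
v_+(\delta)=2q_0(\delta)-2\sum_{d\text{ even}}q_d(\delta)^2,\qquad
v_-(\delta)=2q_0(\delta)-2\sum_{d\text{ odd}}q_d(\delta)^2 .
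\end{equation}
Both functions are strictly positive, because the $q_d$ sum to $1$ over each parity class and $q_d<q_0$ for $d\ne0$.

\begin{theorem}\label{th:clt}
Let $m=m_N\ge1$ satisfy $m/N\to\alpha\in[0,\infty]$. Put $M_N=\sqrt{mN}$ if $\alpha=0$ and $M_N=N$ otherwise. Let $g:\R\to\R$ be locally square integrable, with $g(t)=O(e^{ct^2})$ as $|t|\to\infty$ for some $c>0$. If $\alpha=\infty$, assume also that $g$ is Riemann integrable on bounded intervals. Then $\Var\xi(g)/M_N\to\sigma_\alpha^2(g)$ and
\begin{equation}
\frac{\xi(g)-\E\xi(g)}{\sqrt{M_N}}\overset{d}{\longrightarrow}\mathcal N(0,\sigma^2_\alpha(g)),\qquad N\to\infty,
\end{equation}
where
\begin{equation}\label{sigma}
\sigma^2_\alpha(g)=
\begin{cases}
\displaystyle\frac{2-\sqrt2}{\sqrt{2\pi}}\int_{-1}^1 g(t)^2\,dt, & \alpha=0,\\[3mm]
\displaystyle\int_0^1\Big[v_+\Big(\frac{\sqrt\alpha}{2t}\Big)g_+(t)^2+v_-\Big(\frac{\sqrt\alpha}{2t}\Big)g_-(t)^2\Big]\,2t\,dt, & 0<\alpha<\infty,\\[3mm]
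\displaystyle\int_0^1 g_-(t)^2\,2t\,dt, & \alpha=\infty.
\end{cases}
\end{equation}
\end{theorem}

Taking $m$ fixed, $N$ even and $g(t)=f(\sgn(t)|t|^m)$ recovers \cite[Theorem 1.1]{FS}, now without the requirement that $f$ be locally bounded. The same variance formula persists throughout $m=o(N)$, as was expected in \cite{AB} for $g\equiv1$. For $g\equiv 1$ and $0<\alpha<\infty$ the variance is that of \cite[Theorem 1.2]{AB}. For general $g$ in this regime, the even and odd parts have different variance densities.

The asymptotic normality comes from the following estimate, which involves no limit.

\begin{theorem}\label{th:be}
Let $N,m\geq 1$, let $g:\R\to\R$ be bounded and measurable, and suppose $\sigma^2=\Var\xi(g)>0$. Then the cumulants of $\xi(g)$ satisfy
\begin{equation}\label{cumbound}
|\kappa_k|\le k!\,\Big(\frac{4\|g\|_\infty}{\pi}\Big)^{k-2}\sigma^2,\qquad k\ge3,
\end{equation}
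and
\begin{equation}\label{bebound}
\sup_{x\in\R}\Big|\PP\Big(\frac{\xi(g)-\E\xi(g)}{\sigma}\le x\Big)-\Phi(x)\Big|\le\frac{24\,\|g\|_\infty}{\sigma}.
\end{equation}
\end{theorem}

The function $g$ may depend on $N$ and $m$. Thus any uniformly bounded sequence of test functions with diverging variance gives a normal limit, on any scale, whether in the bulk, at the origin or at the edge. For fixed $m$ and fixed bounded $g$ with $\sigma_0(g)>0$ the rate is $O(N^{-1/4})$. The order $1/\sigma$ is optimal. Indeed, if $g$ is integer valued, Chebyshev's inequality shows that $\xi(g)$ has an atom of mass at least $3/(16\sigma+4)$.

\subsection{Zeros of the generating functional}

The proof in \cite{FS} rests on uniform asymptotics of the correlation kernel and on decay of correlations. We use instead an exact property of the joint eigenvalue density. By \cite[Theorem 3]{FI16}, the density for $G_1\cdots G_m$ to have real eigenvalues $\lambda_1,\dots,\lambda_k$ and eigenvalues $z_1,\dots,z_l$ in the open upper half-plane $\C_+$, where $k+2l=N$, is
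\begin{equation}\label{jpdf}
\frac{1}{\mathcal Z\,k!\,l!}\,\big|\Delta(\lambda_1,\dots,\lambda_k,z_1,\bar z_1,\dots,z_l,\bar z_l)\big|\prod_{i=1}^kw_r(\lambda_i)\prod_{a=1}^lw_c(z_a).
\end{equation}
Here $\Delta$ is the Vandermonde determinant, the weights $w_r,w_c$ are non-negative, and $\mathcal Z$ does not depend on $k$.

\begin{theorem}[Lee--Yang property]\label{th:ly}
Let $w_r,w_c\ge0$ be any measurable weights for which \eqref{jpdf} defines a probability distribution. If $u:\R\to\C$ is bounded and measurable with $\re u>0$ everywhere, then
\begin{equation}
\E\prod_{j=1}^{N_\R}u(\lambda_j)\neq0 .
\end{equation}
\end{theorem}

This is an analogue of the Heilmann--Lieb theorem \cite{HL72}, with real eigenvalues in the role of monomers and conjugate pairs in the role of dimers. The case $w_c=0$ follows from a theorem of Purbhoo \cite{P18} on the totally nonnegative Grassmannian. The difficulty is to include the conjugate pairs. We do so by creating them in the interior of a lattice on which a discrete form of the Cauchy--Riemann equations holds.

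\subsection{Fluctuations of the number of real eigenvalues}

Constant functions $u$ give the following.

\begin{corollary}\label{cor:bern}
For all $N$ and $m$, the zeros of the polynomial $\E\zeta^{N_\C}$ lie in $(-\infty,0]$. Hence $N_\C$ is distributed as a sum of independent Bernoulli variables. If $\mu$ and $\sigma^2>0$ are its mean and variance, then for an absolute constant $C$,
\begin{equation}\label{lclt}
\sup_{k\in\mathbb Z}\Big|\sigma\,\PP(N_\C=k)-\frac1{\sqrt{2\pi}}e^{-(k-\mu)^2/(2\sigma^2)}\Big|\le\frac C\sigma .
\end{equation}
\end{corollary}

For $m=1$ and for the real elliptic ensemble, with $N$ even, the reality of the zeros is known from determinant formulas involving a symmetric matrix \cite{BF,BMS,F24}. Forrester \cite[Section 4]{F24} observed it numerically for a small product, where that symmetry is lost, and raised the problem of explaining it and proving a local limit theorem.

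When $m\gg N$, the limit in Theorem \ref{th:clt} is degenerate for $g\equiv 1$. The next result determines exactly how long $N_\R$ remains Gaussian on its own scale.

\begin{theorem}\label{th:threshold}
For any sequence $m=m_N\geq 1$, put
\begin{equation}
s_N=\frac{m}{8N}-\log N+\frac32\log\log N .
\end{equation}
\begin{enumerate}
\item[(i)] $(N_\R-\E N_\R)/\sqrt{\Var N_\R}$ converges in distribution to $\mathcal N(0,1)$ if and only if $s_N\to-\infty$.
\item[(ii)] If $s_N\to s\in(-\infty,\infty]$, then $N_\C$ converges in distribution to a Poisson variable of mean $e^{-s}/(2\sqrt\pi)$. In particular,
\begin{equation}
\PP\big(\text{all eigenvalues of $G^{(m)}$ are real}\big)\longrightarrow\exp\Big(-\frac{e^{-s}}{2\sqrt\pi}\Big).
\end{equation}
\end{enumerate}
\end{theorem}

\subsection{Other real ensembles}

Theorem \ref{th:be} and Corollary \ref{cor:bern} are deduced from Theorem \ref{th:ly} alone. They therefore hold, with the same constants, for every ensemble whose density has the form \eqref{jpdf}. One example is the real elliptic ensemble \cite{FN08}, uniformly in its asymmetry parameter.

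\medskip

Section \ref{se:ly} proves Theorem \ref{th:ly} and Corollary \ref{cor:bern}. Section \ref{se:clt} computes the variance, bounds the cumulants and proves Theorems \ref{th:clt} and \ref{th:be}. Theorem \ref{th:threshold} is proved in Section \ref{se:threshold}. The Appendix contains elementary estimates for products of $\chi$ variables.

\section{Preliminaries and proof of the Lee--Yang property}\label{se:ly}

We call a polynomial in $u_1,\dots,u_n$ \emph{stable} if it is either identically zero or has no zero with all $\re u_j>0$. By Hurwitz's theorem, a limit of stable polynomials of bounded degree is stable. A polynomial is \emph{multi-affine} if it has degree at most one in each variable. We write $\partial_j=\partial/\partial u_j$. The first lemma is standard; see \cite{HL72,BB09}.

\begin{lemma}\label{le:ops}
Let $P$ be multi-affine and stable, $i\neq j$ and $c\ge0$. Then the following polynomials are stable:
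\[
P|_{u_j=0},\qquad \partial_jP,\qquad P+c\,\partial_i\partial_jP,\qquad P+c\,u_j(\partial_iP)|_{u_j=0}.
\]
\end{lemma}

\begin{proof}
The first two are the limits of $P$ as $u_j\downarrow0$ and of $P/u_j$ as $u_j\to+\infty$.

Suppose $Q=Q_0+u_jQ_1$ is multi-affine and stable, with $Q_1\not\equiv0$. When all variables have positive real part we have $Q_1\neq0$. We also have $\re(Q_0/Q_1)\ge0$, since otherwise $u_j=-Q_0/Q_1$ would give a zero. Hence $\re(Q/\partial_jQ)>0$. If $\partial_i\partial_jP\not\equiv0$, it follows that
\[
\frac{P}{\partial_i\partial_jP}=\frac{P}{\partial_iP}\cdot\frac{\partial_iP}{\partial_i\partial_jP}
\]
is a product of two numbers with positive real part. It is therefore not equal to $-c$, which proves the third claim.

The involution $P\mapsto u_jP(\dots,1/u_j,\dots)$ preserves stability and conjugates the third operation into the fourth.
\end{proof}

Identify real multi-affine polynomials with elements of the exterior algebra $\Lambda(\R^n)$ by
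\[
u_{i_1}\cdots u_{i_k}\longleftrightarrow e_{i_1}\wedge\dots\wedge e_{i_k},\qquad i_1<\dots<i_k.
\]
A matrix $G$ acts by $\Lambda(G)(y_1\wedge\dots\wedge y_k)=Gy_1\wedge\dots\wedge Gy_k$. Let $\iota_\varphi$ denote contraction with a linear functional $\varphi$, and let $e_j^*$ be the coordinate functionals. Then
\begin{equation}\label{contr}
\partial_j\partial_{j+1}=\iota_{e_{j+1}^*}\iota_{e_j^*},\qquad \Lambda(G)\,\iota_\varphi\,\Lambda(G)^{-1}=\iota_{\varphi\circ G^{-1}} .
\end{equation}
In the first identity the two contraction signs cancel because the indices are adjacent.

Let $H$ be the $n\times n$ matrix with $H_{ij}=\one_{|i-j|=1}$, and put $U(t)=\Lambda(e^{tH})$. The eigenvalues of $H$ are simple. The next lemma is a special case of results in \cite{P18}.

\begin{lemma}\label{le:flow}
For $t\ge0$ the operator $U(t)$ preserves stability. For each $k$, the wedge product of the eigenvectors belonging to the $k$ largest eigenvalues of $H$ is stable.
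\end{lemma}

\begin{proof}
Let $E_{ji}$ be the matrix unit sending $e_i$ to $e_j$. If $|i-j|=1$, then $\Lambda(e^{cE_{ji}})=\Lambda(I+cE_{ji})$ is the fourth operation of Lemma \ref{le:ops}. By the Lie product formula, $e^{tH}$ is a limit of products of such matrices with $c\ge0$. This proves the first claim.

The wedge product $\Omega$ in the second claim spans the top eigenspace of the symmetric operator $U(t)$ on $\Lambda^k(\R^n)$, for $t>0$. Choose a monomial that is not orthogonal to $\Omega$. It is stable. Its image under $U(t)$, divided by the top eigenvalue, tends to a non-zero multiple of $\Omega$ as $t\to\infty$.
\end{proof}

We can now prove Theorem \ref{th:ly} for weights with finitely many atoms. The construction is motivated by the relation between dimers and discrete holomorphic functions \cite{Ke00}.

\begin{proposition}\label{pr:finite}
Let $x_1<\dots<x_r$ be real, $z_1,\dots,z_L\in\C_+$ and $c_1,\dots,c_L\ge0$. Then
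\begin{equation}\label{finitepoly}
P(u_1,\dots,u_r)=\sum_{|S|+2|T|=N}|\Delta(x_S,z_T,\bar z_T)|\prod_{i\in S}u_i\prod_{a\in T}c_a
\end{equation}
is stable. The sum is over $S\subset\{1,\dots,r\}$ and $T\subset\{1,\dots,L\}$.
\end{proposition}

\begin{proof}
Dilating all the points multiplies $P$ by a constant, so we may assume $x_i\in(-1,1)$. Write $z_a=-\cos(\vartheta_a+\mathrm i\eta_a)$ with $0<\vartheta_a<\pi$ and $\eta_a>0$, labelled so that $\eta_1\le\dots\le\eta_L$. Let $C_l$ be the real polynomial of degree $l$ with $C_l(-\cos\theta)=\cos l\theta$.

\emph{Step 1: the initial state.} Take a large integer $K>N$, and put $n=2K-1$ and $\theta_j=\pi j/(2K)$. The eigenvectors of $H$ are $y_l$, $|l|<K$, where
\[
y_l(j)=\sin\Big(\frac{\pi j}2+l\theta_j\Big),\qquad Hy_l=-\omega_ly_l,\qquad \omega_l=2\sin\frac{\pi l}{2K}.
\]
Put $y_l^+=\frac12(y_l+y_{-l})$. For every real $t$,
\begin{equation}\label{CR}
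(e^{-tH}y^+_l)(j)=
\begin{cases}
\sin(\pi j/2)\,\cosh(t\omega_l)\cos(l\theta_j), & j\text{ odd},\\
\cos(\pi j/2)\,\sinh(t\omega_l)\sin(l\theta_j), & j\text{ even}.
\end{cases}
\end{equation}
In particular $y_l^+$ vanishes on the even sites. The element
\[
\Omega=y_0^+\wedge\dots\wedge y_{N-1}^+\wedge y_{-1}\wedge\dots\wedge y_{-(K-1)}
\]
is a multiple of the wedge product of the $y_l$ with $-K<l<N$. These belong to the $K-1+N$ largest eigenvalues, so $\Omega$ is stable by Lemma \ref{le:flow}. Moreover $U(t)\Omega$ is a multiple of $\Omega$ for every real $t$.

\emph{Step 2: inserting the conjugate pairs.} Choose sites $k_a\equiv1\pmod 4$ with $\theta_{k_a}\to\vartheta_a$ as $K\to\infty$. Put $t_a=K\eta_a/\pi$ and $R_a=1+2c_a\partial_{k_a}\partial_{k_a+1}$. By Lemmas \ref{le:ops} and \ref{le:flow},
\[
\Xi=U(t_1)R_1\,U(t_2-t_1)R_2\cdots U(t_L-t_{L-1})R_L\,U(-t_L)\Omega
\]
is stable. By \eqref{contr},
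\begin{equation}\label{Xi}
\Xi=\prod_{a=1}^L\big(1+2c_a\,\iota_{\varphi_a'}\iota_{\varphi_a}\big)\,\Omega,\qquad
\varphi_a=e_{k_a}^*\circ e^{-t_aH},\quad \varphi'_a=e_{k_a+1}^*\circ e^{-t_aH}.
\end{equation}
Since $t_a\omega_l\to l\eta_a$, formula \eqref{CR} gives, for $0\le l<N$ and $K\to\infty$,
\begin{equation}\label{reim}
\begin{split}
\varphi_a(y_l^+)&\to\cosh(l\eta_a)\cos(l\vartheta_a)=\re C_l(z_a),\\
\varphi'_a(y_l^+)&\to-\sinh(l\eta_a)\sin(l\vartheta_a)=\im C_l(z_a).
\end{split}
\end{equation}

\emph{Step 3: the coefficients.} Choose odd sites $j_1<\dots<j_r$ with $-\cos\theta_{j_i}\to x_i$. Apply $\partial_j$ to $\Xi$ for each of the $K-1$ even sites $j$, and set $u_j=0$ at the odd sites other than $j_1,\dots,j_r$. After renaming $u_{j_i}$ as $u_i$ we obtain a stable polynomial $P_K(u_1,\dots,u_r)$.

By \eqref{Xi}, the coefficient of $\prod_{i\in S}u_i$ in $P_K$ is a sum, over $T$ with $|S|+2|T|=N$, of $\prod_{a\in T}2c_a$ times a determinant. The columns of this determinant correspond to the vectors forming $\Omega$. Its rows correspond to the pairs $\varphi_a,\varphi_a'$ with $a\in T$, followed by the $e_j^*$ in increasing order, where $j$ is even or $j\in\{j_i:i\in S\}$.

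Move the rows of the even sites to the end. An odd site $j$ is preceded by $(j-1)/2$ even sites, so it produces the sign $\sin(\pi j/2)$. This cancels the same sign in $y_l^+(j)$. The rows of the even sites vanish on every $y_l^+$, so the matrix is now block triangular. Its lower diagonal block has determinant
\[
d_K=\det\big(y_{-l}(2i)\big)_{i,l=1}^{K-1}=\pm\det\Big(\sin\frac{\pi il}K\Big)_{i,l=1}^{K-1}\ne0,
\]
which does not depend on $S$ or $T$. By \eqref{reim}, the upper diagonal block converges to the $N\times N$ matrix with rows
\[
(\re C_l(z_a))_l,\ (\im C_l(z_a))_l\quad(a\in T),\qquad (C_l(x_i))_l\quad (i\in S).
\]

Replacing $C_l(x)$ by $x^l$ changes this last determinant by a non-zero factor depending only on $N$. Replacing the two rows of $z_a$ by $(\bar z_a^{\,l})_l$ and $(z_a^l)_l$ then multiplies it by $2\mathrm i$. The result is a Vandermonde determinant. It equals $\prod_{a\in T}(z_a-\bar z_a)$ times a non-negative number, because the $x_i$ are increasing and all remaining factors come in conjugate pairs. The determinant with real and imaginary parts of monomials is therefore $2^{-|T|}|\Delta(x_S,z_T,\bar z_T)|$. Hence $P_K/d_K$ converges to a non-zero multiple of $P$, and $P$ is stable.
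\end{proof}

\begin{proof}[Proof of Theorem \ref{th:ly}]
For positive measures $\mu_1,\dots,\mu_r$ on $\R$ and $\nu$ on $\C_+$, consider
\begin{equation}\label{Zmeas}
\sum_{k+2l=N}\frac1{k!\,l!}\int|\Delta|\;d(u_1\mu_1+\dots+u_r\mu_r)^{\otimes k}\,d\nu^{\otimes l}.
\end{equation}
Suppose first that the measures have finite support. Since $\Delta$ vanishes when two points coincide, \eqref{Zmeas} is the polynomial \eqref{finitepoly} with the variable at each real atom $x$ set equal to $\sum_iu_i\mu_i(\{x\})$. It is therefore stable. By weak approximation and the continuity of $|\Delta|$, the same is true for finite measures of compact support.

Let $I_1,\dots,I_r$ be a measurable partition of $\R$, and let $N_i$ count the real eigenvalues in $I_i$. Take $\mu_i=\one_{I_i}w_r\,dx$ and $\nu=w_c\,d^2z$. Truncating these measures and using monotone convergence, we find that
\begin{equation}\label{Zpart}
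Z(u_1,\dots,u_r)=\E\prod_{i=1}^ru_i^{N_i}
\end{equation}
is stable. Since $Z(1,\dots,1)=1$, this proves the theorem when $u$ takes finitely many values.

A general $u$ is a uniform limit of such functions $u^{(k)}$ with $\re u^{(k)}>0$. The polynomials $z\mapsto\E\prod_j(u^{(k)}+z\re u^{(k)})(\lambda_j)$ have no zeros in $\re z>-1$. Their limit is not identically zero, since its coefficient of $z^{N'}$ is positive when $N'$ is the largest value that $N_\R$ takes with positive probability. By Hurwitz's theorem the limit does not vanish at $z=0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:bern}]
Any $\zeta\notin(-\infty,0]$ equals $u^{-2}$ for some $u$ with $\re u>0$. Then $\E\zeta^{N_\C}=u^{-N}\E u^{N_\R}\ne0$. Thus $\E\zeta^{N_\C}=\prod_i(1+b_i(\zeta-1))$ with $b_i\in(0,1]$. The bound \eqref{lclt} holds for every sum of independent Bernoulli variables \cite[(25)]{Pi97}.
\end{proof}

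\section{Central limit theorems for linear statistics}\label{se:clt}

The proof of Theorem \ref{th:clt} has three parts. We compute the variance for Lipschitz test functions, prove an $L^2$ estimate that extends the result to rough ones, and bound the higher cumulants.

\subsection{Variance formulas}

For real $0<\nu\le N$ let
\begin{equation}
T_\nu=N^{-1/2}\big(\chi_\nu^{(1)}\cdots\chi_\nu^{(m)}\big)^{1/m},\qquad t_\nu=\sqrt{\nu/N},
\end{equation}
where the $\chi^{(i)}_\nu$ are independent $\chi$ variables with $\nu$ degrees of freedom. Set $T_0=0$, and $T_j=\infty$ for $j>N$. These variables increase stochastically with the index (see the Appendix), so
\begin{equation}\label{pidef}
\pi_j(t):=\PP(T_{j-1}\le t)-\PP(T_{j+1}\le t)\ge0,\qquad \sum_{j\ge1}\pi_j(t)\le2 .
\end{equation}

Let $n=2\lceil N/2\rceil$ and $X_j=\epsilon_jT_j$ for $1\le j\le n$. Here the $\epsilon_j$ are uniform signs and all variables are independent. For bounded $u$, extended by $u(\pm\infty)=1$, define antisymmetric $n\times n$ matrices by
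\begin{equation}
\begin{split}
R(u)_{jk}&=\E\big[\epsilon_j^{j-1}\epsilon_k^{k-1}\sgn(X_k-X_j)\,u(X_j)u(X_k)\big],\\
A_{jk}&=\one_{j\text{ odd},\ k\text{ even}},\qquad J_{jk}=\one_{k=j+1},\qquad j<k.
\end{split}
\end{equation}
For any matrix $B$ we have $(JB)_{jk}=B_{j+1,k}-B_{j-1,k}$, where rows $0$ and $n+1$ are read as zero. In particular $JA=-I$.

\begin{lemma}\label{le:pf}
For bounded measurable $u$ and $\zeta\in\C$,
\begin{equation}\label{pf}
\E\Big[\zeta^{N_\C}\prod_{j=1}^{N_\R}u(\hat\lambda_j)\Big]=\Pf\big[R(u)+\zeta(A-R(1))\big].
\end{equation}
\end{lemma}

\begin{proof}
This restates results of Forrester and Ipsen \cite[Theorem 3 and Sections 3.1--3.2]{FI16}, which use a formula of Sinclair \cite{Si07}. In \eqref{jpdf}, $w_r$ is $(2\pi)^{m/2}$ times the density of a product of $m$ standard Gaussians, and
\[
\mathcal Z=\prod_{j=1}^Nh_j,\qquad h_j=\int_\R|x|^{j-1}w_r(x)\,dx=\big(2^{j/2}\Gamma(j/2)\big)^m.
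\]
Put $\tilde u(x)=u(N^{-1/2}\sgn(x)|x|^{1/m})$. For even $N$ they show that the left side of \eqref{pf} is $\mathcal Z^{-1}\Pf[a_{jk}(u)+\zeta\beta_{jk}]_{j,k=1}^N$, where $\beta$ does not depend on $u$ and
\[
a_{jk}(u)=\iint_{\R^2}\tilde u(x)\tilde u(y)\,x^{j-1}y^{k-1}\sgn(y-x)\,w_r(x)w_r(y)\,dx\,dy .
\]
For odd $N$ the matrix is bordered by the last column $\int\tilde u(x)x^{j-1}w_r(x)\,dx$. They also show that, for the form $\langle x^{j-1},x^{k-1}\rangle=a_{jk}(1)+\beta_{jk}$, the polynomials $p_{2i}=x^{2i}$ and $p_{2i+1}=x^{2i+1}-(2i)^mx^{2i-1}$ are skew-orthogonal, with $\langle p_{2i},p_{2i+1}\rangle=(2\sqrt{2\pi}(2i)!)^m$.

By the duplication formula this last number is $h_{2i+1}h_{2i+2}$. Let $f_j=x^{j-1}/h_j$ and $f_0=0$. Since $h_{j+2}=j^mh_j$, we have $p_{2i}=h_{2i+1}f_{2i+1}$ and $p_{2i+1}=h_{2i+2}(f_{2i+2}-f_{2i})$. Hence $\langle f_j,f_k\rangle=A_{jk}$. Next, $|f_j|w_r$ is the density of $\epsilon_j\chi_j^{(1)}\cdots\chi_j^{(m)}$, so $a_{jk}(u)=h_jh_kR(u)_{jk}$. Dividing row and column $j$ by $h_j$ gives \eqref{pf} for even $N$.

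For odd $N$ the border becomes $\E[\epsilon_j^{j-1}u(X_j)]=R(u)_{j,N+1}$, and the last column of $A-R(1)$ is zero. So \eqref{pf} holds in this case too.
\end{proof}

Let $g$ be bounded, with $g(\pm\infty)=0$, and take $u=e^{zg}$ and $\zeta=1$. For $r=1,2$ put
\[
B^{(r)}_{jk}=\E\big[\epsilon_j^{j-1}\epsilon_k^{k-1}\sgn(X_k-X_j)\,(g(X_j)+g(X_k))^r\big].
\]
Expanding $\log\Pf(A+B)=\frac12\tr\log(I-JB)$ to second order in $z$ gives
\begin{align}
\E\xi(g)&=\sum_{k\text{ even}}\big(B^{(1)}_{k-1,k}-B^{(1)}_{k+1,k}\big),\label{meantr}\\
\Var\xi(g)&=\sum_{k\text{ even}}\big(B^{(2)}_{k-1,k}-B^{(2)}_{k+1,k}\big)-\frac12\tr\big(JB^{(1)}\big)^2 .\label{vartr}
\end{align}

Suppose that $g(-t)=(-1)^pg(t)$ with $p\in\{0,1\}$. Let $(T_k')$ be an independent copy of $(T_k)$, and put
\[
\gamma_j=\E g(T_j),\qquad \Theta_r(j,k)=\E\big[(g(T_j)+g(T_k'))^r\,\one_{T_j<T_k'}\big].
\]
We average over the signs using $\sgn(X_k-X_j)=\epsilon_k\one_{T_j<T_k}-\epsilon_j\one_{T_j>T_k}$. This gives $B^{(1)}_{jk}=0$ if $j-k\equiv p\pmod2$, and
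\begin{align}
B^{(1)}_{jk}&=\Theta_1(j,k)-\gamma_j\one_{k\text{ odd}}-\gamma_k\one_{j\text{ even}} &&\text{if } j-k\not\equiv p\pmod 2,\label{B1}\\
B^{(2)}_{jk}&=\Theta_2(j,k)-2p\,\gamma_j\gamma_k &&\text{if $j$ is odd and $k$ is even.}\label{B2}
\end{align}
Collecting the terms that contain $g(T_j)$ in \eqref{meantr}, we obtain
\begin{equation}\label{mean}
\E\xi(g)=\sum_{j=1}^N\E\big[g_+(T_j)\,\pi_j(T_j)\big].
\end{equation}
By linearity and monotone convergence, \eqref{mean} holds for every bounded or non-negative measurable $g$.

\begin{proposition}\label{pr:var}
Let $m/N\to\alpha\in[0,\infty]$, and let $g$ be Lipschitz with compact support in $\{0<|t|<1\}$. Then $\Var\xi(g)/M_N\to\sigma_\alpha^2(g)$.
\end{proposition}

\begin{proof}
The law of the spectrum is invariant under $\lambda\mapsto-\lambda$, so $\xi(g_+)$ and $\xi(g_-)$ are uncorrelated. We may thus assume that $g$ has parity $p$. Choose $\eta>0$ such that $g$ is supported in $2\eta\le|t|\le1-2\eta$. Call $j$ a \emph{bulk} index if $\eta\le \sqrt{j/N}\le1-\eta$. Put
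\[
\rho=M_N/N,\qquad \delta_k=\tfrac12\sqrt{m/k},\qquad \Pi_{jk}(g)=\E[g(T_k)\pi_j(T_k)].
\]
Constants below may depend on $g$, $\eta$ and $\alpha$.

\emph{Step 1: reduction to $\Pi$.} Fix $1\le j\le n$ and couple $T_{j-1}\le T_{j+1}$. We claim that the oscillation of $g$ on $[T_{j-1},T_{j+1}]$ has expectation $O(1/N)$, uniformly in $j$. For bulk $j$ this holds because $g$ is Lipschitz in $\log t$ and, by \eqref{moments},
\[
\E\log T_{j+1}-\E\log T_{j-1}=\frac1{j-1}.
\]
For other $j$ the interval meets the support of $g$ with probability $O(1/N)$. This follows from stochastic monotonicity, together with Chebyshev's inequality and \eqref{moments} at the two ends of the bulk.

It follows that $\gamma_{j+1}-\gamma_{j-1}=O(1/N)$. Splitting according to whether $T_k'>T_{j+1}$ or $T_{j-1}<T_k'\le T_{j+1}$, we also get
\[
\Theta_r(j-1,k)-\Theta_r(j+1,k)=2^r\,\Pi_{jk}(g^r)+O(1/N),\qquad r=1,2,
\]
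uniformly in $1\le j,k\le n$. The right side of \eqref{B1} vanishes for $j=0$ and $j=n+1$, and that of \eqref{B2} vanishes for $j=n+1$, as our convention requires. Therefore $(JB^{(1)})_{jk}=-2\Pi_{jk}(g)+O(1/N)$ if $j-k\equiv p\pmod 2$, and it is zero otherwise. By \eqref{pidef} we have $\sum_j|\Pi_{jk}(g)|\le2\E|g(T_k)|$, so \eqref{vartr} becomes
\begin{equation}\label{varPi}
\Var\xi(g)=4\sum_{k\text{ even}}\Pi_{kk}(g^2)-2\sum_k\ \sum_{j:\ j-k\equiv p}\Pi_{jk}(g)\Pi_{kj}(g)+O(1).
\end{equation}
Outside the bulk $\E|g(T_k)|=O(1/N)$. We may therefore restrict both sums to bulk $k$.

\emph{Step 2: the inner sum.} Fix $L>1$, and let $k$ be a bulk index and $|j-k|\le L/\rho$. Then $j-k=O(\sqrt N)$, so Lemma \ref{le:chi}(i) gives $\pi_j,\pi_k\le C\rho$. Also $T_j-t_k$ and $T_k-t_k$ tend to zero in probability, uniformly, by \eqref{moments}. Lemma \ref{le:local} now yields, uniformly,
\[
\Pi_{jk}(g)=g(t_k)q_{j-k}(\delta_k)+o(\rho),\qquad \Pi_{kj}(g)=g(t_k)q_{j-k}(\delta_k)+o(\rho),
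\]
and likewise $\Pi_{kk}(g^2)=g(t_k)^2q_0(\delta_k)+o(\rho)$. There are $O(L/\rho)$ such indices $j$, and $q_d(\delta_k)\le C\rho$ for every $d$.

Since $\delta_k\ge c\rho$, we have $\sum_{|d|>L/\rho}q_d(\delta_k)\le\varepsilon_L$, where $\varepsilon_L$ is independent of $N$ and $k$ and tends to zero as $L\to\infty$. Also $\sum_dq_d=2\ge\sum_j\E\pi_j(T_k)$. Lemma \ref{le:local} therefore gives
\[
\sum_{|j-k|>L/\rho}\E\pi_j(T_k)\le\varepsilon_L+o(1).
\]
As $|\Pi_{kj}(g)|\le C\rho$ for every $j$, these indices contribute at most $C\rho(\varepsilon_L+o(1))$ to the inner sum in \eqref{varPi}. Letting $N\to\infty$ and then $L\to\infty$, we conclude that
\begin{equation}\label{riemann}
\frac{\Var\xi(g)}{M_N}=\frac1N\sum_{k\text{ bulk}}\frac{g(t_k)^2}{\rho}\Big(4q_0(\delta_k)\one_{k\text{ even}}-2\sum_{d\equiv p}q_d(\delta_k)^2\Big)+o(1).
\end{equation}

\emph{Step 3: the limit.} The right side of \eqref{riemann} is a Riemann sum in $k/N=t^2$, and $\delta_k=\sqrt{m/N}/(2t_k)$. This gives \eqref{sigma} when $0<\alpha<\infty$.

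As $\delta\to\infty$ we have $q_0\to1$ and $q_{\pm1}\to\frac12$, while the sum of the other $q_d$ tends to zero. Thus $v_+\to0$ and $v_-\to1$, which settles $\alpha=\infty$.

As $\delta\to0$, for either parity,
\[
q_0(\delta)\sim\frac{2\delta}{\sqrt{2\pi}},\qquad \sum_{d\equiv p}q_d(\delta)^2\sim2\delta\int_\R\Phi'(x)^2\,dx=\frac\delta{\sqrt\pi}.
\]
So for $\alpha=0$ we have $v_\pm(\delta_k)/\rho\sim(2-\sqrt2)/(\sqrt{2\pi}\,t_k)$ uniformly in the bulk. This gives the remaining case.
\end{proof}

\subsection{An $L^2$ estimate}

Let $Z$ be the polynomial \eqref{Zpart}, where from now on $N_i$ counts the $\hat\lambda_j$ in $I_i$. Fix all variables other than $u_i$ in the right half-plane. As a polynomial in $u_i$, $Z$ then has at most $N$ roots, and none has positive real part. Hence
\begin{equation}\label{logder}
\re\frac{\partial_iZ}{Z}\ge0,\qquad \Big|\frac{\partial_iZ}Z\Big|\le\frac N{\re u_i}\qquad\text{whenever all }\re u_k>0.
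\end{equation}
The next lemma follows the approach of \cite{AASV}, where covariances are bounded by applying the Schwarz lemma in a zero-free sector.

\begin{lemma}\label{le:varbound}
If $\E\xi(g^2)<\infty$, then $\Var\xi(g)\le2\,\E\xi(g^2)$.
\end{lemma}

\begin{proof}
Since $\xi(g)^2\le N\xi(g^2)$, dominated convergence lets us assume that $g=\sum_ig_i\one_{I_i}$ takes finitely many values. Put
\[
\Gamma_{ik}=\partial_i\partial_k\log Z(1,\dots,1)=\Cov(N_i,N_k)-\one_{i=k}\,\E N_i .
\]
Fix $i$, and choose $a_k\in\{\pm1\}$ with $a_k\Gamma_{ik}=|\Gamma_{ik}|$. By \eqref{logder}, the function $F(z)=(\partial_iZ/Z)(z^{a_1},\dots,z^{a_r})$ is holomorphic with non-negative real part on $\re z>0$. The Schwarz--Pick lemma gives $|F'(1)|\le\re F(1)$, that is, $\sum_k|\Gamma_{ik}|\le\E N_i$. Using $|g_ig_k|\le\frac12(g_i^2+g_k^2)$,
\[
\Var\xi(g)=\sum_ig_i^2\,\E N_i+\sum_{i,k}\Gamma_{ik}g_ig_k\le2\sum_ig_i^2\,\E N_i .\qedhere
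\]
\end{proof}

\begin{lemma}\label{le:L2}
Under the assumptions of Theorem \ref{th:clt}, there is a constant $C$ independent of $g$ such that
\[
\limsup_{N\to\infty}\frac{\Var\xi(g)}{M_N}\le C\int_{-1}^1g(t)^2\,dt .
\]
\end{lemma}

\begin{proof}
By Lemma \ref{le:varbound} it suffices to bound $\E\xi(h)$, where $h=(g^2)_+$. Choose $R\ge2$ beyond which the growth bound on $g$ holds. By \eqref{mean} and Lemma \ref{le:chi}(iii), the region $|t|>R$ contributes $o(1)$. We may therefore assume that $h$ has compact support.

Suppose that $h$ is bounded and continuous almost everywhere. Lemma \ref{le:chi}(i) gives $\pi_j\le CM_N/(Nt_j)$ for $j<N$. Hence
\[
\frac{\E\xi(h)}{M_N}\le\frac{\|h\|_\infty}{M_N}+\frac CN\sum_{j<N}\frac{\E h(T_j)}{t_j}.
\]
By \eqref{moments}, the measures $N^{-1}\sum_{j<N}t_j^{-1}\,\PP(T_j\in\cdot\,)$ converge weakly to $2\,dt$ on $[0,1]$. The right side thus tends to $2C\int_0^1h$. This settles the case $\alpha=\infty$.

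If $\alpha<\infty$, then \eqref{mean}, \eqref{pidef} and Lemma \ref{le:chi}(ii) give
\[
\E\xi(|f|)\le C\sqrt{mN}\,\|f\|_{L^1}\le C'M_N\|f\|_{L^1}
\]
for every integrable $f$. The claim follows by approximating $h$ in $L^1$ by non-negative even continuous functions of compact support.
\end{proof}

\subsection{Higher cumulants and proofs of Theorems \ref{th:clt} and \ref{th:be}}

That a zero-free strip forces approximate normality is due to Michelen and Sahasrabudhe \cite{MS} and to Eremenko and Fryntov \cite{EF}. We use their reflection argument. To obtain explicit constants we combine it with Rogosinski's classical coefficient bound for typically real functions.

\begin{proof}[Proof of Theorem \ref{th:be}]
Assume $\|g\|_\infty\le1$. Cumulants are continuous under uniform convergence of $g$, so in proving \eqref{cumbound} we may take $g=\sum_{i=1}^rg_i\one_{I_i}$. By Theorem \ref{th:ly},
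\[
\mathcal L(z)=\log\E e^{z\xi(g)}=\log Z(e^{zg_1},\dots,e^{zg_r})
\]
is holomorphic in $|\im z|<\pi/2$. By \eqref{logder}, $|\mathcal L'(x+\mathrm iy)|\le rN/\cos y$. Put $V(x,y)=\re \mathcal L(x+\mathrm iy)$. The triangle inequality gives $V(x,y)\le V(x,0)$.

Fix $0<b<\pi/4$. The function $V(x,y)-V(x,2b-y)$ is harmonic and bounded on the strip $0\le y\le b$. It is non-negative on $y=0$ and vanishes on $y=b$. By the minimum principle for bounded harmonic functions it is non-negative on the whole strip. Differentiating at $y=b$ gives $\partial_yV(x,b)\le0$. In other words,
\[
\im \mathcal L'(z)\ge0\qquad\text{for }0<\im z<\pi/4 .
\]

Write $\mathcal L'(z)=\sum_ka_kz^k$, where $a_k=\kappa_{k+1}/k!$ is real. For $0<s<\pi/4$ and $k\ge1$,
\[
|a_k|s^k=\frac2\pi\Big|\int_0^\pi\im \mathcal L'(se^{\mathrm i\theta})\sin k\theta\,d\theta\Big|\le\frac{2k}\pi\int_0^\pi\im \mathcal L'(se^{\mathrm i\theta})\sin\theta\,d\theta=k\,a_1s .
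\]
Since $a_1=\sigma^2$, letting $s\uparrow\pi/4$ proves \eqref{cumbound}.

Now let $g$ be general and put $D=\pi\sigma/4$. For $|t|\le D/5$, the bound \eqref{cumbound} shows that the standardised statistic has characteristic function $e^{-t^2/2+\mathcal R(t)}$, where
\[
|\mathcal R(t)|\le\sum_{k\ge3}\frac{|t|^k}{D^{k-2}}\le\frac{5|t|^3}{4D}\le\frac{t^2}4 .
\]
We apply Esseen's smoothing inequality \cite[XVI.3]{Fe71} on $[-D/5,D/5]$, using $|e^{\mathcal R}-1|\le|\mathcal R|e^{|\mathcal R|}$. It bounds the left side of \eqref{bebound} by
\[
\frac1\pi\int_\R\frac{5t^2}{4D}e^{-t^2/4}\,dt+\frac{24}{\pi\sqrt{2\pi}}\cdot\frac5D=\Big(\frac5{\sqrt\pi}+\frac{120}{\pi\sqrt{2\pi}}\Big)\frac4{\pi\sigma}<\frac{24}\sigma .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:clt}]
First let $g$ be as in Proposition \ref{pr:var}. If $\sigma_\alpha(g)>0$, the variance diverges and Theorem \ref{th:be} gives the result. If $\sigma_\alpha(g)=0$, it follows from Chebyshev's inequality.

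For general $g$, choose functions $g_k$ of this type with $g_k\to g$ in $L^2[-1,1]$. Then $\sigma_\alpha(g_k)\to\sigma_\alpha(g)$, because $0<v_\pm\le2$. Lemma \ref{le:L2} gives
\[
\lim_{k\to\infty}\limsup_{N\to\infty}\frac{\Var\xi(g-g_k)}{M_N}=0 .
\]
So both the convergence of the variance and the convergence in distribution pass from $g_k$ to $g$.
\end{proof}

\section{Fluctuations at the transition to a real spectrum}\label{se:threshold}

Let $b_i$ be the Bernoulli parameters from Corollary \ref{cor:bern}. Then $\mu=\E N_\C=\sum b_i$ and $\Var N_\C=\mu-\sum b_i^2$. We estimate both sums in terms of
\[
e_{jk}=\PP(T_k<T_j),\qquad 1\le j<k\le N .
\]
Put $Q=A-R(1)$. For $j<k\le N$ of opposite parity, $Q_{jk}=e_{jk}$. All other entries above the diagonal vanish. Lemma \ref{le:pf} with $u=1$ gives, for $\zeta$ near $1$,
\[
\sum_i\log(1+(\zeta-1)b_i)=\tfrac12\tr\log(I-(\zeta-1)JQ).
\]
We compare the first two Taylor coefficients. Since $J$ has operator norm at most $2$,
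\begin{equation}\label{bsums}
\mu=\sum_{j=1}^{N-1}e_{j,j+1},\qquad \sum_ib_i^2=\frac12\tr(JQ)^2\le2\sum_{j,k}Q_{jk}^2\le4\sum_{j<k}e_{jk}^2 .
\end{equation}

\begin{lemma}\label{le:tail}
Put $a=m/N$. We always have $\mu\le Ne^{-a/8}$. If $a\to\infty$ and $a\le16\log N$, then
\begin{equation}\label{muasy}
\mu\sim\mu^*(a):=\frac{16}{\sqrt{2\pi}}\,Na^{-3/2}e^{-a/8},\qquad \sum_ib_i^2=o(\mu).
\end{equation}
\end{lemma}

The expression $\mu^*$ agrees with the one obtained in \cite{AB} by taking $N\to\infty$ first and $a\to\infty$ afterwards. Here the two limits must be taken together.

\begin{proof}
Let $\nu=(j+k)/2$, and let $Y$ be the difference of two independent copies of $W_\nu=m\log T_\nu$. The laws of $W_j$ and $W_k$ are exponential tilts of the law of $W_\nu$. By \eqref{mgf},
\begin{equation}\label{tilt}
e_{jk}=\Big(\frac{\Gamma(\nu/2)^2}{\Gamma(j/2)\Gamma(k/2)}\Big)^m\,\E\big[e^{-(k-j)Y/2}\one_{Y>0}\big].
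\end{equation}
By Taylor's theorem the prefactor equals $\exp(-m(k-j)^2\psi'(x)/16)$ for some $x\in[j/2,k/2]$, where $\psi=\Gamma'/\Gamma$. Since $\psi'(x)\ge1/x$,
\begin{equation}\label{chernoff}
e_{jk}\le\exp\Big(-\frac{m(k-j)^2}{8k}\Big).
\end{equation}
With \eqref{bsums}, this gives $\mu\le Ne^{-a/8}$, and $\sum b_i^2=O(Ne^{-a/4})$ for $a\ge1$. It remains to prove that $\mu\sim\mu^*(a)$.

By \eqref{chernoff}, the indices $j<N/2$ contribute $O(Ne^{-a/5})=o(\mu^*(a))$ to $\mu$. Now let $j\ge N/2$ and $k=j+1$. We have $\psi'(x)=2/j+O(j^{-2})$ and $m/j^2\to0$, so the prefactor in \eqref{tilt} is asymptotic to $e^{-m/(8j)}$.

By the Appendix, $Y$ is log-concave, $\Var Y\sim m/j\to\infty$, and $Y/\sqrt{\Var Y}$ is asymptotically standard normal. The density $f$ of $Y/\sqrt{\Var Y}$ is therefore bounded by $1$ and converges locally uniformly to $\Phi'$. By dominated convergence,
\[
\E\big[e^{-Y/2}\one_{Y>0}\big]=\frac1{\sqrt{\Var Y}}\int_0^\infty e^{-y/2}f\Big(\frac y{\sqrt{\Var Y}}\Big)dy\sim2\sqrt{\frac{j}{2\pi m}} .
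\]
This holds along every sequence $j=j_N\in[N/2,N)$, hence uniformly. Writing $j=N-l$, we obtain
\[
\sum_{N/2\le j<N}e_{j,j+1}\sim\frac{2e^{-a/8}}{\sqrt{2\pi a}}\sum_{1\le l\le N/2}\sqrt{1-\frac lN}\,\exp\Big(-\frac{al}{8(N-l)}\Big).
\]
In the variable $y=al/(8N)$ the last sum has mesh $a/(8N)\to0$ and range $a/16\to\infty$. Its terms are bounded by $e^{-y}$ and tend to $e^{-y}$ locally uniformly. It is thus asymptotic to $8N/a$, which proves \eqref{muasy}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:threshold}]
By passing to subsequences we may assume that $a\to\alpha\in[0,\infty]$ and $s_N\to s\in[-\infty,\infty]$. We may also assume that either $a>16\log N$ for all $N$, or $a\le16\log N$ for all $N$.

If $\alpha<\infty$, then $s=-\infty$, and $\Var N_\R\to\infty$ by Theorem \ref{th:clt}. If $a>16\log N$, then $s=\infty$ and $\mu\le1/N$, so $\Var N_\C\to0$ and $\PP(N_\C=0)\to1$.

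In the remaining case \eqref{muasy} applies, so $\Var N_\C\sim\mu\sim\mu^*(a)$. For each fixed real $x$,
\[
\mu^*\big(8(\log N-\tfrac32\log\log N+x)\big)\to\frac{e^{-x}}{2\sqrt\pi}.
\]
Since $\mu^*$ decreases in $a$, it follows that $\mu\to e^{-s}/(2\sqrt\pi)$, including when $s=\pm\infty$. If $s>-\infty$, then also $\sum b_i^2\to0$, and so
\[
\E\zeta^{N_\C}=\prod_i(1+(\zeta-1)b_i)\to\exp\Big((\zeta-1)\frac{e^{-s}}{2\sqrt\pi}\Big).
\]
This proves (ii).

In every case, $\Var N_\R=4\Var N_\C$ diverges if $s=-\infty$ and stays bounded otherwise. If it diverges, Theorem \ref{th:be} gives asymptotic normality. If it stays bounded, the integer valued variable $N_\R$ has an atom whose mass is bounded below, so no normal limit is possible. This proves (i).
\end{proof}

\appendix

\section{Estimates for products of $\chi$ variables}

For $0<\nu\le N$ put $W_\nu=m\log T_\nu$ and $\tau_\nu^2=\Var W_\nu$. For $z>-\nu$,
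\begin{equation}\label{mgf}
\E e^{zW_\nu}=\Big(\Big(\frac2N\Big)^{z/2}\,\frac{\Gamma((\nu+z)/2)}{\Gamma(\nu/2)}\Big)^m .
\end{equation}
The density of $W_\nu$ is proportional to $e^{\nu x}$ times a function that does not depend on $\nu$. Hence $W_\nu$ increases stochastically with $\nu$. Moreover, for bounded $h$ and for $h(x)=x$,
\begin{equation}\label{deriv}
\frac d{d\nu}\E h(W_\nu)=\Cov(W_\nu,h(W_\nu)).
\end{equation}
Since $1/x\le\psi'(x)\le1/x+1/x^2$, we have for $\nu\ge\frac12$
\begin{equation}\label{moments}
\begin{split}
\E\log T_\nu&=\tfrac12\psi(\nu/2)+\tfrac12\log(2/N)=\log t_\nu+O(1/\nu),\\
\frac m{2\nu}&\le\tau_\nu^2=m^2\Var\log T_\nu\le\frac m{2\nu}\Big(1+\frac2\nu\Big).
\end{split}
\end{equation}
For $r\ge3$, the $r$-th cumulant of $\hat W_\nu=(W_\nu-\E W_\nu)/\tau_\nu$ is $m2^{-r}\psi^{(r-1)}(\nu/2)\tau_\nu^{-r}=O((m\nu)^{1-r/2})$. Thus $\hat W_\nu$ is asymptotically standard normal as $\nu\to\infty$, uniformly in $m$.

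The density of $\log\chi_\nu$ is proportional to $\exp(\nu x-e^{2x}/2)$, which is log-concave. Convolution preserves log-concavity, so $W_\nu$ is log-concave too. We use two standard facts about log-concave densities on $\R$. Such a density is bounded by the reciprocal of its standard deviation \cite[Lemma 5.5]{LV07}. If a sequence of them converges weakly to the normal law, the densities converge locally uniformly \cite[Proposition 2]{CS10}.

\begin{lemma}\label{le:chi}
The following hold, with an absolute constant $C$.
\begin{enumerate}
\item[(i)] $\pi_j(t)\le\min(1,C\sqrt{m/j})$ for all $t$ and all $1\le j<N$.
\item[(ii)] For $1\le j\le N$, the density of $T_j$ is at most $C\sqrt{mN}$.
\item[(iii)] For fixed $c>0$, $\sum_{j\le N}\E[e^{cT_j^2}\one_{T_j>2}]\to0$ as $N\to\infty$, uniformly in $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The case $j=1$ is trivial. For $j\ge2$, \eqref{deriv} gives $|\partial_\nu\PP(T_\nu\le t)|\le\tau_\nu$. Integrate this over $j-1\le\nu\le j+1$ and use \eqref{moments}.

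(ii) If $m=j=1$, then $\sqrt N\,T_1$ is half-normal. Otherwise $j-1/m\ge\frac12$. Let $f_\nu$ be the density of $\log T_\nu$, so that $f_\nu\le m/\tau_\nu\le\sqrt{2m\nu}$. The density of $T_j$ is
\[
t^{-1}f_j(\log t)=\E[T_j^{-1}]\,f_{j-1/m}(\log t).
\]
Here $N^{-1/2}\E T_j^{-1}=(\E\chi_j^{-1/m})^m$. This equals $\E\chi_j^{-1}$ if $m=1$, in which case $j\ge2$. It is at most $(\E\chi_j^{-1/2})^2$ if $m\ge2$. In both cases it is at most $C/\sqrt j$.

(iii) By monotonicity and the arithmetic--geometric mean inequality, $T_j^2$ is stochastically dominated by $Y=\chi^2_{mN}/(mN)$. If $mN\ge4c$, then
\[
\E[e^{cY}\one_{Y>4}]\le e^{4c-mN}\,\E e^{mNY/4}=e^{4c}(\sqrt2/e)^{mN}.\qedhere
\]
\end{proof}

For $0<\alpha<\infty$, the last lemma is essentially \cite[Proposition 2.3]{AB}, which is proved there using contour integrals.

\begin{lemma}\label{le:local}
Let $m/N\to\alpha\in[0,\infty]$, and put $\rho=M_N/N$ and $\delta_k=\frac12\sqrt{m/k}$. Fix $\eta,L>0$. Uniformly for $\eta\le t_k\le1-\eta$ and $|i-k|,|j-k|\le L/\rho$,
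\[
\E\pi_i(T_j)=q_{i-j}(\delta_k)+o(\rho).
\]
\end{lemma}

\begin{proof}
Let $G(\nu)=\PP(W_\nu<W_j')$, where $W_j'$ is an independent copy of $W_j$. Then $\E\pi_i(T_j)=G(i-1)-G(i+1)$.

Since $1/\rho\le\sqrt N$, all relevant indices $\nu$ are $k(1+o(1))$, and in particular smaller than $N$. By \eqref{moments} and \eqref{deriv},
\[
\tau_\nu=\sqrt2\,\delta_k(1+o(1)),\qquad \E W_\nu-\E W_j=2\delta_k^2(\nu-j)(1+o(1)).
\]
Put $x=(\nu-j)\delta_k$. The asymptotic normality of $\hat W_\nu$ and $\hat W_j'$ gives $G(\nu)=\Phi(-x)+o(1)$ uniformly. This proves the lemma when $\alpha>0$, since then $\rho=1$.

If $\alpha=0$, then $\delta_k\asymp\rho$ and $x$ is bounded. The variables $\hat W_\nu$ have unit variance and are therefore uniformly integrable. With $Z_1,Z_2$ independent standard normal variables, \eqref{deriv} gives
\[
G'(\nu)=\tau_\nu\,\E\big[\hat W_\nu\one_{W_\nu<W_j'}\big]=\sqrt2\,\delta_k\Big(\E\big[Z_1\one_{Z_1-Z_2<-\sqrt2x}\big]+o(1)\Big)=-\delta_k\big(\Phi'(x)+o(1)\big).
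\]
Integrating over $i-1\le\nu\le i+1$ completes the proof.
\end{proof}

\end{document}
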